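\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\expE}{\mathbb{E}}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\qed}{\hfill $\Box$ \medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{A short proof of normal approximation for the flux\\ through a random conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nolen estimated the Kantorovich-Wasserstein distance between a normal law and the law of the average flux through a random conductor of period $L$. We give a short proof of his theorem, under the same hypotheses, and remove a factor $\log L$ from the bound. The variational principle shows that the second differences of the flux form a matrix of inner products, up to a quadratic error. This matrix can be estimated as an operator. As a result the proof needs no Green's function, no De Giorgi-Moser theory, and no decomposition into scales.
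\end{abstract}

\section{Introduction}

Let $d\geq 2$, let $L>2$ be an integer, and regard $D_L=[0,L)^d$ as a torus. Given a random conductivity $a(x)$ and a number $\beta\geq0$, let $\phi\in H^1_{per}(D_L)$ be the weak solution with mean zero of
\begin{equation}\label{pde}
-\nabla\cdot\big(a(x)(\nabla\phi+e_1)\big)+\beta\phi=0 .
\end{equation}
We study the random variable
\[
\Gamma_{L,\beta}=L^{-d}\int_{D_L}(\nabla\phi+e_1)\cdot a(\nabla\phi+e_1)+\beta\phi^2\,dx
=L^{-d}\int_{D_L}e_1\cdot a(\nabla\phi+e_1)\,dx .
\]
It measures the mean current produced by a unit potential gradient, and in homogenization it serves as a finite-volume approximation of the effective conductivity. Nolen \cite{N2} proved a quantitative normal approximation for $\Gamma_{L,\beta}$. Our purpose is to give a simpler proof. We first recall his hypotheses.

\subsection*{The coefficient}

Put $\Lambda=\Zm^d\cap D_L$ and $n=|\Lambda|=L^d$. Fix constants $0<a_*\leq a^*$ and $\tau>\sqrt d$. For $j\in\Lambda$, let $Q_j=j+[0,1)^d$, and let $B_j$ be the open ball in the torus with center $j$ and radius $\tau$. We call a measurable periodic field $b(x)$ of symmetric matrices \emph{admissible} if $a_*I\leq b(x)\leq a^*I$.

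The coefficient $a(x)=a(x,Z)$ is a function of independent random variables $Z=(Z_j)_{j\in\Lambda}$, with values in an arbitrary space. We assume the following.
\begin{itemize}
\item[(i)] Almost surely, $a$ is admissible.
\item[(ii)] For each $k\in\Zm^d$, the fields $a(\cdot+k)$ and $a$ have the same law.
\item[(iii)] Changing only the variable $Z_j$ does not change $a$ outside $B_j$.
\end{itemize}
Random checkerboards and Poisson inclusions of bounded size are examples.

\subsection*{The variational problem}

For admissible $b$ and $u,v\in H^1_{per}(D_L)$, define
\[
J_b(v)=\int(\nabla v+e_1)\cdot b(\nabla v+e_1)+\beta v^2,\qquad
(u,v)_b=\int\nabla u\cdot b\nabla v+\beta uv,
\]
and $\norm{v}_b^2=(v,v)_b$. Integrals are over $D_L$ unless a domain is shown. Let $\phi_b$ be the mean-zero solution of (\ref{pde}) with coefficient $b$, and write $E_b=\nabla\phi_b+e_1$ and $F(b)=J_b(\phi_b)$. The weak form of (\ref{pde}) says that
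\begin{equation}\label{square}
J_b(\phi_b+v)=F(b)+\norm{v}_b^2\qquad\text{for all } v\in H^1_{per}(D_L).
\end{equation}
Thus $F(b)=\min J_b$, and $n\Gamma_{L,\beta}=F(a)$. By (ii), the random variables
\[
\Phi_j=\Big(\int_{Q_j}|\nabla\phi+e_1|^2\Big)^{1/2},\qquad j\in\Lambda,
\]
all have the same law.

\subsection*{Main result}

The Kantorovich-Wasserstein distance $d_{\mathcal W}(W,Y)$ is the supremum of $|\expE h(W)-\expE h(Y)|$ over $1$-Lipschitz functions $h$. Throughout, $Y$ is a standard normal variable.

\begin{theo}\label{theo:main}
Assume (i)--(iii). Let $m_{L,\beta}$ and $\sigma_{L,\beta}^2>0$ be the mean and variance of $\Gamma_{L,\beta}$. There are constants $q=q(d,a^*/a_*)>2$ and $C=C(d,a_*,a^*,\tau)$ such that, for all $L>2$ and $\beta\geq0$,
\begin{equation}\label{main}
d_{\mathcal W}\Big(\frac{\Gamma_{L,\beta}-m_{L,\beta}}{\sigma_{L,\beta}},Y\Big)
\leq C\frac{L^{-2d}}{\sigma_{L,\beta}^3}\expE[\Phi_0^6]
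+C\frac{L^{-3d/2}}{\sigma_{L,\beta}^2}\expE[\Phi_0^{8q}]^{\frac1{2q}} .
\end{equation}
\end{theo}

Theorem 1.1 of \cite{N2} is this estimate with an extra factor $\log L$ in the last term, so it follows from (\ref{main}). The range $\tau$ is fixed in \cite{N2} and is not listed among the parameters of $C$, but it enters the constant there too. This cannot be avoided: if $\tau>\sqrt d\,L$, the hypotheses allow $a=Z_0I$, for which $\Gamma_{L,\beta}=Z_0$ and $\Phi_0=1$. When the moments of $\Phi_0$ are bounded and $\sigma^2_{L,\beta}\geq cL^{-d}$, the right side of (\ref{main}) is $O(L^{-d/2})$, the rate for an average of $L^d$ independent variables.

Like the proof in \cite{N2}, ours starts from a theorem of Chatterjee \cite{C1} and the Efron-Stein inequality. These lead to the matrix $H$ of second differences of the flux under resampling of two variables. In \cite{N2} the entries of $H$ are bounded in absolute value and summed over dyadic annuli. That requires bounds on the periodic Green's function, proved by De Giorgi-Moser theory for $d\geq3$ and by a separate argument for $d=2$, and it produces the logarithm. On the lattice, Gloria and Nolen \cite{GN} and Duerinckx, Gloria and Otto \cite{DGO} obtain related results, with the same logarithm, from the annealed Green's function estimates of Marahrens and Otto \cite{MO}. Fischer \cite{F} treats coefficients with finite range of dependence by a multilevel decomposition that rests on quantitative homogenization theory.

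We do not estimate the decay of the entries of $H$ at all. A symmetry argument (Lemma \ref{lem:stein}) shows that it is enough to bound the action of $H$ on a vector. Completing a square (Lemma \ref{lem:diff}) shows that $H$ is a matrix of inner products plus a quadratic error. Applying the first part to a vector amounts to solving one elliptic equation, and the error is summed by a compactness argument on a cube of side $3$. Apart from the two probabilistic inequalities just named, we quote only textbook analysis.

Several of these ideas have earlier sources. For smooth functions of Gaussian variables, the Hessian enters as an operator in Chatterjee's second order Poincar\'e inequality \cite{C2}, which was brought to homogenization in \cite{N1}. For Gaussian coefficients, \cite{DO,DFG} combine such an inequality with duality and Calder\'on-Zygmund estimates in place of Green's functions. Lemmas \ref{lem:stein} and \ref{lem:diff} make duality available when no derivative in $Z$ exists. Lemma \ref{lem:meyers} and its proof are due to Meyers \cite{M}, and their use for fluctuations goes back to Naddaf and Spencer \cite{NS}; see also \cite{BSW}. The proof of Lemma \ref{lem:P} adapts a compactness argument of Bella, Giunti and Otto \cite[Lemma 4]{BGO} for families of $a$-harmonic functions; see also \cite{CGO}.

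Section \ref{sec:normal} contains the probabilistic step and Section \ref{sec:det} the basic elliptic estimates. The theorem is proved in Section \ref{sec:app}, using one deterministic lemma whose proof is in Section \ref{sec:P}.

Constants $C$ depend only on $d,a_*,a^*,\tau$. We often use that $|B_j|\leq C$ and that each $B_j$ meets at most $C$ of the sets $B_k$ and $Q_k$. Indices $j,k$ range over $\Lambda$, and brackets $\avg{\cdot}$ denote expectation. For a random variable $W$ and a random vector $X=(X_j)_{j\in\Lambda}$ we write
\[
\norm{W}_p=\avg{|W|^p}^{1/p},\qquad [X]_p=\Big\langle\frac1n\sum_j|X_j|^p\Big\rangle^{1/p}.
\]
Both are $L^p$ norms for probability measures, so they increase with $p$ and satisfy H\"older's inequality.

\section{Normal approximation}\label{sec:normal}

In this section $f=f(Z)$ is any bounded measurable function of the independent variables $Z_j$, with variance $s^2>0$. Let $Z,Z',Z''$ be independent and identically distributed. For $A\subset\Lambda$, form $Z^A$ from $Z$ by substituting $Z_i'$ for $Z_i$ at every $i\in A$. For $j\notin A$ put
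\[
\Delta_jf(Z^A)=f(Z^{A\cup\{j\}})-f(Z^A).
\]
We abbreviate $Z^j=Z^{\{j\}}$ and $\Delta_jf=f(Z^j)-f(Z)$. A superscript $(k)$ on a function of $(Z,Z')$ means that $Z_k$ is replaced by $Z_k''$. The matrix of second differences is
\[
H_{kj}=(\Delta_jf)^{(k)}-\Delta_jf .
\]
We use two general results.

\begin{theo}[Chatterjee \cite{C1}, Theorem 2.2]\label{theo:chat}
Define
\[
T_A=\sum_{j\notin A}\Delta_jf(Z)\,\Delta_jf(Z^A),\qquad
T=\frac12\sum_{A\subsetneq\Lambda}\frac{T_A}{\binom{n}{|A|}(n-|A|)} .
\]
Then
\[
d_{\mathcal W}\Big(\frac{f-\avg f}{s},Y\Big)\leq\frac1{2s^3}\sum_j\avg{|\Delta_jf|^3}+\frac2{s^2}\Var\big(\expE[T\,|\,Z]\big)^{1/2}.
\]
\end{theo}

\begin{lem}[Efron-Stein \cite{ES,St}]\label{lem:ES}
If $\avg{g(Z)^2}<\infty$, then
\[
\Var g(Z)\leq\frac12\sum_k\avg{|g(Z^{(k)})-g(Z)|^2}.
\]
\end{lem}

The next lemma combines them without taking absolute values of the entries of $H$.

\begin{lem}\label{lem:stein}
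Let $r\geq2$. Suppose that $\norm{\Delta_jf}_r\leq K$ for all $j$, and that $[HX]_2\leq K[X]_r$ for every bounded random vector $X=X(Z,Z')$. Then
\[
d_{\mathcal W}\Big(\frac{f-\avg f}{s},Y\Big)\leq\frac1{2s^3}\sum_j\avg{|\Delta_jf|^3}+\frac{2rK^2\sqrt n}{s^2}.
\]
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem:stein}:}
Fix $A$ with $n-|A|=\ell\geq1$. Put $U_j=\Delta_jf(Z)$. Put $X_j=\Delta_jf(Z^A)$ for $j\notin A$, and $X_j=0$ for $j\in A$. For $j\notin A$ the variables $X_j$ and $U_j$ have the same law, so $[X]_r\leq K(\ell/n)^{1/r}$. The product rule gives
\[
T_A^{(k)}-T_A=(HX)_k+\sum_{j\notin A}U_j^{(k)}\big(X_j^{(k)}-X_j\big).
\]
If $k\in A$, then $X$ does not involve $Z_k$ and the last sum vanishes. If $k\notin A$, exchange $Z_i$ with $Z_i'$ for all $i\in A$, and exchange $Z_k$ with $Z_k''$. This preserves the law of $(Z,Z',Z'')$. For every $j\notin A$ it turns $(U_j^{(k)},X_j^{(k)},X_j)$ into $(X_j,U_j,U_j^{(k)})$, so it turns the last sum into $-(HX)_k$. In both cases $\norm{T_A^{(k)}-T_A}_2\leq2\norm{(HX)_k}_2$. By Lemma \ref{lem:ES} and Jensen's inequality,
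\[
\Var\big(\expE[T_A\,|\,Z]\big)\leq\frac12\sum_k\norm{T_A^{(k)}-T_A}_2^2\leq2n[HX]_2^2\leq2nK^4(\ell/n)^{2/r}.
\]
The triangle inequality for the standard deviation now yields
\[
\Var\big(\expE[T\,|\,Z]\big)^{1/2}\leq K^2\sqrt n\sum_{\ell=1}^n\frac1\ell\Big(\frac\ell n\Big)^{1/r}\leq K^2\sqrt n\int_0^1t^{\frac1r-1}\,dt=rK^2\sqrt n .
\]
Theorem \ref{theo:chat} completes the proof. \qed

\section{Deterministic estimates for the elliptic equation}\label{sec:det}

\subsection*{The solution operator}

Fix an admissible $a$. For $g\in L^2(D_L)^d$, let $Sg\in H^1_{per}(D_L)$ be the mean-zero solution of $-\nabla\cdot(a\nabla u)+\beta u=\nabla\cdot g$. That is,
\begin{equation}\label{Sdef}
(Sg,v)_a=-\int g\cdot\nabla v\qquad\text{for all }v\in H^1_{per}(D_L).
\end{equation}
Taking $v=Sg$ and $v=Sh$ gives
\begin{equation}\label{energy}
\norm{\nabla Sg}_{L^2}\leq a_*^{-1}\norm g_{L^2},\qquad
\int g\cdot\nabla Sh=-(Sg,Sh)_a=\int h\cdot\nabla Sg .
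\end{equation}
If $b$ is also admissible, the equations for $\phi_a$ and $\phi_b$ show that
\begin{equation}\label{phidiff}
\phi_a=S(ae_1),\qquad \phi_b-\phi_a=S\big((b-a)E_b\big).
\end{equation}

\subsection*{Meyers' estimate on the torus}

We include the classical proof to show that the constants do not depend on $L$ or $\beta$.

\begin{lem}\label{lem:meyers}
There is $p^*=p^*(d,a^*/a_*)\in(2,4)$ such that $\norm{\nabla Sg}_{L^p}\leq C\norm g_{L^p}$ for all $p\in[2,p^*]$ and $g\in L^p(D_L)^d$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem:meyers}:}
After dividing $a,\beta,g$ by $a^*$, we may assume that $|a-I|\leq\kappa$, where $\kappa=1-a_*/a^*<1$. Let $\mathcal R$ be the operator $\nabla S$ for the coefficient $I$. Its Fourier multiplier vanishes at $\omega=0$, and elsewhere equals
\[
-\frac{\omega\otimes\omega}{|\omega|^2}\Big(1-\frac{\beta}{\beta+|\omega|^2}\Big).
\]
Hence $\mathcal R$ has norm at most $1$ on $L^2$. The first factor is a matrix of products of periodic Riesz transforms. It is bounded on $L^4$ \cite[Chapter VII]{SW}, with a norm that is independent of $L$ by scaling. The second factor has norm at most $2$ on $L^4$, since for $\beta>0$ the operator $\beta(\beta-\Delta)^{-1}$ is convolution with a probability measure. By Riesz-Thorin interpolation, the norm of $\mathcal R$ on $L^p$ is at most $C_d^{\,2-4/p}$ for $2\leq p\leq4$, where $C_d\geq1$ depends only on $d$.

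Choose $p^*\in(2,4)$ with $\kappa\, C_d^{\,2-4/p^*}\leq(1+\kappa)/2$. Then $w\mapsto\mathcal R(g+(a-I)w)$ is a contraction with constant $(1+\kappa)/2$, both on $L^2$ and on $L^p\subset L^2$. By (\ref{Sdef}) its fixed point is $\nabla Sg$, and the bound follows. \qed

\section{Application to the flux}\label{sec:app}

\subsection*{First and second differences of the energy}

\begin{lem}\label{lem:diff}
Let $a$, $b=a+\delta$ and $c=a+\gamma$ be admissible, where $\delta$ vanishes outside $B_j$ and $\gamma$ vanishes outside $B_k$. Then
\begin{equation}\label{first}
|F(b)-F(a)|\leq a^*\int_{B_j}|E_a|^2+|E_b|^2 .
\end{equation}
Put $u=\phi_b-\phi_a$ and $v=\phi_c-\phi_a$. If $\tilde a=a+\delta+\gamma$ is admissible, then
\begin{equation}\label{second}
\big|F(\tilde a)-F(b)-F(c)+F(a)+2(u,v)_a\big|\leq C\int_{B_j}|\nabla v|^2+C\int_{B_k}|\nabla u|^2 .
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem:diff}:}
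Minimality gives $\int E_b\cdot\delta E_b\leq F(b)-F(a)\leq\int E_a\cdot\delta E_a$, which implies (\ref{first}). Next, $J_{\tilde a}=J_b+J_c-J_a$. Applying (\ref{square}) to each of these three terms, we find for every $z\in H^1_{per}(D_L)$ that
\begin{align*}
&J_{\tilde a}(\phi_a+u+v+z)-F(b)-F(c)+F(a)\\
&\qquad=\norm{v+z}_b^2+\norm{u+z}_c^2-\norm{u+v+z}_a^2\\
&\qquad=-2(u,v)_a+\int\big(\nabla v\cdot\delta\nabla v+\nabla u\cdot\gamma\nabla u\big)
+\Big\{\norm z_{\tilde a}^2+2\int\nabla z\cdot(\delta\nabla v+\gamma\nabla u)\Big\}.
\end{align*}
Minimize over $z$. The minimum of $J_{\tilde a}$ is $F(\tilde a)$. The minimum of the expression in braces lies between $-a_*^{-1}\int|\delta\nabla v+\gamma\nabla u|^2$ and $0$. This proves (\ref{second}). \qed

The error in (\ref{second}) is controlled by the numbers
\[
P_{kj}=\sup\Big\{\int_{B_k}|\nabla Sg|^2\;:\;\norm g_{L^2}\leq1,\ g=0\text{ outside }B_j\Big\}.
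\]
The following lemma is proved in Section \ref{sec:P}.

\begin{lem}\label{lem:P}
For every admissible $a$, the matrix $P$ is symmetric and $\sum_jP_{kj}\leq C$ for all $k$.
\end{lem}

\subsection*{Proof of Theorem \ref{theo:main}}

We apply Lemma \ref{lem:stein} to $f(Z)=F(a(\cdot,Z))=n\Gamma_{L,\beta}$. With $p^*$ from Lemma \ref{lem:meyers}, set
\[
q=\frac{p^*}{p^*-2}>2,\qquad r=4q,\qquad M=\norm{\Phi_0^2}_r=\expE[\Phi_0^{8q}]^{\frac1{4q}} .
\]
Since $\nabla\phi$ has mean zero, $M\geq\avg{\Phi_0^2}=n^{-1}\avg{\int|\nabla\phi+e_1|^2}\geq1$. Since $2/r+1/p^*=1/2$, there is $p\in(2,p^*)$ with
\begin{equation}\label{exponents}
\frac12=\frac1r+\frac1p,\qquad\frac1p=\frac1r+\frac1{p^*}.
\end{equation}

From now on $S$ and $P$ refer to $a=a(\cdot,Z)$. Define
\[
b_j=a(\cdot,Z^j),\qquad c_j=a(\cdot,Z^{(j)}),\qquad g_j=(b_j-a)E_{b_j},\qquad h_j=(c_j-a)E_{c_j},
\]
and let $\alpha_j=\norm{g_j}_{L^2}+\norm{h_j}_{L^2}$. The fields $g_j$ and $h_j$ vanish outside $B_j$. By (\ref{phidiff}), $Sg_j=\phi_{b_j}-\phi_a$ and $Sh_j=\phi_{c_j}-\phi_a$. The coefficients $a,b_j,c_j$ have the same law, and $\int_{B_j}|E_a|^2$ is bounded by a sum of at most $C$ of the variables $\Phi_k^2$. Together with (\ref{first}), this gives
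\begin{equation}\label{moments}
\avg{|\Delta_jf|^3}\leq C\avg{\Phi_0^6},\qquad\norm{\Delta_jf}_r\leq CM,\qquad\norm{\alpha_j^2}_r\leq CM .
\end{equation}
It remains to check that every bounded random vector $X$ satisfies
\begin{equation}\label{hessian}
[HX]_2\leq CM[X]_r .
\end{equation}
Split $H=G+R+N$, where
\[
G_{kj}=-2(Sg_j,Sh_k)_a=2\int h_k\cdot\nabla Sg_j ,
\]
the matrix $R$ contains the entries of $H-G$ with $B_j\cap B_k=\emptyset$, and $N$ contains the other entries of $H-G$.

\medskip
\noindent\emph{The main term.} Put $\xi=\sum_jX_jg_j$. By linearity,
\[
|(GX)_k|=2\Big|\int h_k\cdot\nabla S\xi\Big|\leq C\alpha_k\rho_k,\qquad\text{where }\rho_k=\norm{\nabla S\xi}_{L^p(B_k)} .
\]
Let $\theta_j=\norm{g_j}_{L^{p^*}}$. Lemma \ref{lem:meyers} and the bounded overlap of the balls give
\[
\sum_k\rho_k^p\leq C\int|\nabla S\xi|^p\leq C\int|\xi|^p\leq C\sum_j|X_j|^p\theta_j^p .
\]
Because $b_j$ has the law of $a$, Lemma \ref{lem:meyers} applied to $\phi_a=S(ae_1)$ also gives
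\[
[\theta]_{p^*}^{p^*}\leq\frac Cn\sum_j\Big\langle\int_{B_j}|E_a|^{p^*}\Big\rangle\leq\frac Cn\Big\langle\int|E_a|^{p^*}\Big\rangle\leq C .
\]
By H\"older's inequality with the exponents (\ref{exponents}), then (\ref{moments}) and $M\geq1$,
\[
[GX]_2\leq C[\alpha]_r[\rho]_p\leq C[\alpha]_r[X]_r[\theta]_{p^*}\leq CM[X]_r .
\]

\noindent\emph{Disjoint balls.} Suppose $B_j\cap B_k=\emptyset$. By (iii), replacing both $Z_j$ by $Z_j'$ and $Z_k$ by $Z_k''$ produces the coefficient $\tilde a=b_j+c_k-a$, which is almost surely admissible by (i). Thus $H_{kj}=F(\tilde a)-F(b_j)-F(c_k)+F(a)$, and (\ref{second}) gives
\[
|R_{kj}|\leq C\int_{B_j}|\nabla Sh_k|^2+C\int_{B_k}|\nabla Sg_j|^2\leq CP_{kj}(\alpha_k^2+\alpha_j^2).
\]
By Lemma \ref{lem:P}, the row and column sums of $P$ are at most $C$. So $P$ has norm at most $C$ on $\ell^2(\Lambda)$ and on $\ell^4(\Lambda)$, almost surely. With products of vectors taken entrywise, we obtain
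\[
[RX]_2\leq C\big[\alpha^2\,P|X|\big]_2+C\big[P(\alpha^2|X|)\big]_2\leq C[\alpha^2]_4[X]_4\leq CM[X]_r .
\]

\noindent\emph{Overlapping balls.} The variable $(\Delta_jf)^{(k)}$ has the law of $\Delta_jf$, and $|G_{kj}|\leq C\alpha_k\alpha_j$ by (\ref{energy}). Hence $\norm{N_{kj}}_4\leq CM$ by (\ref{moments}). Each ball meets at most $C$ others, so
\[
[NX]_2^2\leq\frac Cn\sum_{j,k:\,B_j\cap B_k\neq\emptyset}\norm{N_{kj}}_4^2\norm{X_j}_4^2\leq CM^2[X]_4^2\leq CM^2[X]_r^2 .
\]

These three bounds prove (\ref{hessian}). Lemma \ref{lem:stein} now applies with $K=CM$ and $s=n\sigma_{L,\beta}$, and gives
\[
d_{\mathcal W}\Big(\frac{\Gamma_{L,\beta}-m_{L,\beta}}{\sigma_{L,\beta}},Y\Big)
\leq C\frac{n\avg{\Phi_0^6}}{n^3\sigma_{L,\beta}^3}+C\frac{M^2\sqrt n}{n^2\sigma_{L,\beta}^2}.
\]
Since $n=L^d$, this is (\ref{main}). \qed

\section{Estimate for the local energies}\label{sec:P}

\subsection*{Proof of Lemma \ref{lem:P}}

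The number $P_{kj}^{1/2}$ is the supremum of $\int h\cdot\nabla Sg$ over fields $g,h$ of unit $L^2$ norm that vanish outside $B_j$ and $B_k$, respectively. So $P$ is symmetric, by (\ref{energy}).

For each $j$, take any $g_j$ that vanishes outside $B_j$ and has $\norm{g_j}_{L^2}\leq1$, and let $u_j=Sg_j$. Each ball is covered by $C$ unit cubes, so it suffices to bound the finite number
\[
\Theta=\max_k\sum_j\int_{Q_k}|\nabla u_j|^2
\]
by a constant. First, (\ref{energy}) shows that every $\psi\in L^2(D_L)^d$ satisfies
\begin{equation}\label{bessel}
\sum_j\Big(\int\psi\cdot\nabla u_j\Big)^2=\sum_j\Big(\int g_j\cdot\nabla S\psi\Big)^2\leq\sum_j\int_{B_j}|\nabla S\psi|^2\leq C\norm\psi_{L^2}^2 .
\end{equation}
We will see that finitely many such $\psi$ control $\Theta$.

Let $k$ attain the maximum, and let $V=k+(-1,2)^d$. This cube embeds in the torus because $L\geq3$. Let $\eta\in C_c^\infty(V)$ be a translate of a fixed cutoff function, with $0\leq\eta\leq1$ and $\eta=1$ on $Q_k$. Write $\bar u=\int\eta^2u\big/\int\eta^2$. Test the equation (\ref{Sdef}) for $u_j$ with $\eta^2(u_j-\bar u_j)$. The term containing $\beta$ equals $\beta\int\eta^2(u_j-\bar u_j)^2\geq0$ and can be dropped. Young's inequality then gives Caccioppoli's estimate
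\begin{equation}\label{caccio}
\int_{Q_k}|\nabla u_j|^2\leq C_0\int_V(u_j-\bar u_j)^2+C_0\int_V|g_j|^2,\qquad C_0=C_0(d,a_*,a^*).
\end{equation}

By the Poincar\'e inequality and Rellich's theorem, $\nabla u\mapsto u-\bar u$ is a compact operator from the closed subspace $\{\nabla u:u\in H^1(V)\}$ of $L^2(V)^d$ into $L^2(V)$. Let $\epsilon=(2\cdot3^dC_0)^{-1}$. Only finitely many singular values of this operator exceed $\sqrt\epsilon$. Hence there are $\psi_1,\dots,\psi_m\in L^2(V)^d$ such that
\begin{equation}\label{rellich}
\int_V(u-\bar u)^2\leq\epsilon\int_V|\nabla u|^2+\sum_{i=1}^m\Big(\int_V\psi_i\cdot\nabla u\Big)^2\qquad\text{for all }u\in H^1(V).
\end{equation}
Up to translation, these fields and their number depend only on $d$ and $\epsilon$. We extend them by zero outside $V$.

Insert (\ref{rellich}) into (\ref{caccio}) and sum over $j$. The cube $V$ is covered by $3^d$ unit cubes and meets at most $C$ of the balls $B_j$. Using (\ref{bessel}) for each $\psi_i$, we get
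\[
\Theta\leq C_0\,\epsilon\,3^d\,\Theta+C\sum_{i=1}^m\norm{\psi_i}_{L^2}^2+C\leq\frac12\Theta+C .
\]
Therefore $\Theta\leq C$. \qed

\end{document}
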